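\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[A cut-off proof of the injectivity theorem]
{A cut-off proof of Fujino's relative injectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\lla}{{\langle\!\langle}}
\newcommand{\rra}{{\rangle\!\rangle}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\xIm}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\xId}{{\operatorname{Id}}}
\newcommand{\Nak}{{\operatorname{Nak}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's injectivity theorem for higher direct
images. We cut off a primitive near the zero set of the given section $s$
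and apply the ordinary Bochner--Kodaira--Nakano inequality with the bounded
weight $e^{-|s|^2}$. Neither the Ohsawa--Takegoshi twist nor harmonic forms
are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{int}

Our purpose is to give a simple proof of the following theorem of Fujino
\cite[Theorem 1.1]{f2}. It extends the injectivity theorems of Koll\'ar
\cite[Theorem 2.2]{kollar} and Enoki \cite[Theorem 0.2]{enoki} to proper
morphisms and singular metrics.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a K\"ahler manifold, $Y$ a complex variety, and $f:X\to Y$ a
proper surjective morphism. Consider on $X$ a holomorphic vector bundle $E$
and a holomorphic line bundle $L$ with smooth hermitian metrics $h_E$ and
$h_L$, and a holomorphic line bundle $F$ with a singular hermitian metric
$h_F$. Suppose that
\begin{itemize}
\item[(i)] $h_F$ is smooth outside a subvariety $Z\subsetneq X$;
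\item[(ii)] the current $\sqrt{-1}\Theta(F)$ is bounded below by a smooth
$(1,1)$-form on $X$;
\item[(iii)] $\sqrt{-1}(\Theta(E)+\xId_E\otimes\Theta(F))\geq_{\Nak}0$ on
$X\setminus Z$;
\item[(iv)] there is a constant $\varepsilon_0>0$ such that, on
$X\setminus Z$,
$$
\sqrt{-1}(\Theta(E)+\xId_E\otimes\Theta(F)
-\varepsilon_0\xId_E\otimes\Theta(L))\geq_{\Nak}0 .
$$
\end{itemize}
Put $\mathcal F=K_X\otimes E\otimes F\otimes\mathcal J(h_F)$. Then, for every
nonzero holomorphic section $s$ of $L$ and every $q\geq0$, the homomorphism
$$
\times s:R^qf_*\mathcal F\to R^qf_*(\mathcal F\otimes L)
$$
is injective.
\end{thm}

As in \cite{f2}, the rank of $E$ is arbitrary and $\sqrt{-1}\Theta(L)$ need
not have a sign. It is easier to prove the following stronger statement, in
which no $L$-valued forms appear. For algebraic statements of the same
shape, see Ambro \cite[Theorem 2.1]{ambro}, who builds on Esnault--Viehweg
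\cite[Theorem 5.1]{ev}.

\begin{thm}[Injectivity of restriction]\label{res}
In the situation of Theorem~{\rm\ref{main}}, put $D=\{s=0\}$. Let
$U\subset Y$ be open, and let $\xi\in H^q(f^{-1}(U),\mathcal F)$ be a class
whose restriction to $f^{-1}(U)\setminus D$ is zero. Then the germ
$\xi_y\in(R^qf_*\mathcal F)_y$ is zero for every $y\in U$.
\end{thm}

Here is the idea. Represent $\xi$ by a form $u$, write $u=\dbar v$ outside
$D$, and put $\rho=|s|^2$. If $\chi$ is a cut-off function vanishing near
$0$, then
$$
u-\dbar(\chi(\rho)v)=(1-\chi(\rho))u-\dbar\rho\wedge\chi'(\rho)v .
$$
The first term on the right can be made small. The second may be large, but
it is a multiple of $\dbar\rho$. After $s$ is rescaled, the weight
$e^{-\rho}$ makes the curvature at least
$\sqrt{-1}\partial\rho\wedge\dbar\rho$, and H\"ormander's method then
removes such a term, whatever its size. Thus $u$ is a limit of exact forms,
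and the coherence of $R^qf_*\mathcal F$ gives $\xi_y=0$.

We record two consequences. The first is \cite[Corollary 1.2]{f2}.

\begin{cor}[Torsion-freeness]\label{tf}
Let $f$, $E$, and $F$ be as in Theorem~{\rm\ref{main}}, and assume only
{\rm(i)--(iii)}. Then all the sheaves $R^qf_*\mathcal F$ are torsion-free,
and they vanish for $q>\dim X-\dim Y$.
\end{cor}

\begin{cor}[Vanishing theorem]\label{van}
In the situation of Theorem~{\rm\ref{res}}, suppose that $Y$ is covered by
open sets $U$ for which $f^{-1}(U)\setminus D$ is Stein. Then
$R^qf_*\mathcal F=0$ for every $q>0$.
\end{cor}

Let us compare our proof with the earlier ones, which are of two kinds.

The first kind goes back to Enoki \cite{enoki} and Takegoshi \cite{take}.
One represents a class by a harmonic form $u$ and shows that $su$ is again
harmonic. Fujino \cite{f2}, following Ohsawa \cite{ohsawa}, does this with
the Ohsawa--Takegoshi twisted identity, two twisting functions, and three
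weights at infinity. He also constructs a special complete metric outside
$Z$ and proves an $L^2$ Dolbeault isomorphism for it. Harmonic forms remain
the main tool in the later generalizations by Matsumura \cite{matsumura},
Chan--Choi--Matsumura \cite{ccm}, and Qing--Sun--Zhou \cite{qsz}. We use
none of these devices. Cohomology is computed with the given K\"ahler
metric, and no weight at infinity is needed because we may shrink $Y$.

The second kind is due to Cao--Demailly--Matsumura \cite[Section 2]{cdm},
after Demailly \cite{dem-ext}, and was developed by Zhou--Zhu \cite{zz}.
It is the closest to ours. From \cite{cdm} we take the plan of cutting off,
solving a $\dbar$-equation up to a small error while the solution is allowed
to blow up, and concluding by a closedness property. Even for smooth
metrics, the proof in \cite{cdm} uses a twisted estimate whose two auxiliary
functions vary with the cut-off. It balances an error parameter against the
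cut-off parameter by means of jumping numbers, and it then converts the error
into \v{C}ech cochains by solving local $\dbar$-equations. Our observation is
that one fixed bounded weight serves for all cut-offs, with no twist. The
error is then an orthogonal projection of $(1-\chi(\rho))u$, so there are no
parameters to balance and the growth of $v$ along $D$ plays no role. We also
prove the closedness directly on forms, so we need neither \v{C}ech cochains
nor a comparison of topologies on cohomology. We stress that \cite{cdm},
\cite{matsumura}, and \cite{zz} treat line bundles whose metrics need not
satisfy (i). We do not reprove those results.

The paper is arranged as follows. Section~\ref{sec2} states the classical
facts that we use and proves the $L^2$-estimate. Section~\ref{sec3} contains
the proofs of Theorems~\ref{main} and \ref{res}. Section~\ref{sec4} treats
the corollaries and an example.

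\section{Preliminaries}\label{sec2}

For a form $w$ with values in a hermitian vector bundle $(G,h)$ over an
$n$-dimensional K\"ahler manifold with K\"ahler form $\omega$, we write
$|w|$ for the pointwise norm and $\|w\|^2=\int|w|^2dV_\omega$. The
corresponding inner products are $\langle\ ,\ \rangle$ and $\lla\ ,\ \rra$.
The operator $\dbar$ is taken in the sense of distributions, $\dbar^*$ is its
Hilbert space adjoint, and $\geq_{\Nak}$ refers to Nakano semi-positivity.

\begin{say}[Multiplier ideal sheaves]\label{dol}
Let $X$, $E$, $F$ be as in Theorem~\ref{main}. We fix a K\"ahler form
$\omega$ on $X$ and put $n=\dim X$, $G=E\otimes F$, and $h=h_Eh_F$. By (ii),
$h_F$ is locally a smooth positive multiple of $e^{-\psi}$ with $\psi$
plurisubharmonic. The ideal $\mathcal J(h_F)$ consists of the holomorphic
germs $t$ for which $|t|^2e^{-\psi}$ is locally integrable. It is coherent by
Nadel's theorem \cite{nadel}.

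Let $\mathcal A^q$ be the sheaf on $X$ of $G$-valued $(n,q)$-forms $w$ such
that $|w|_h^2$ and $|\dbar w|_h^2$ are locally integrable. Since $\psi$ is
locally bounded above, local $L^2$ norms for $h$ dominate the unweighted
ones. Hence, for $V\subset X$ open, $\mathcal A^q(V)$ is a Fr\'echet space
under the $L^2$ norms of $w$ and $\dbar w$ for $h$ on compact subsets of $V$.

As in the usual proof of Nadel's vanishing theorem,
$(\mathcal A^\bullet,\dbar)$ is a fine resolution of $\mathcal F$. Indeed,
these sheaves are modules over the smooth functions, and the kernel in degree
zero is $\mathcal F$ by definition. Exactness in positive degrees is
H\"ormander's theorem \cite[Theorem 4.4.2]{hormander}, applied to each
component in a local frame of $G$: on a ball, a $\dbar$-closed $(n,q)$-form
in $L^2(e^{-\psi})$ with $q\geq1$ has a $\dbar$-primitive in
$L^2(e^{-\psi})$. Therefore
\begin{equation}\label{eq-dol}
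H^q(V,\mathcal F)=
\{w\in\mathcal A^q(V)\mid\dbar w=0\}/\dbar\mathcal A^{q-1}(V).
\end{equation}
This is compatible with restriction and with multiplication by holomorphic
functions. We use it only as an algebraic isomorphism.
\end{say}

\begin{say}[Direct images]\label{dir}
By Grauert's theorem, the higher direct images of a coherent sheaf under a
proper morphism are coherent (see \cite[Chapter 10]{gr}). By Cartan's
Theorem~B, coherent sheaves on a Stein space have no higher cohomology. So,
for a Stein open set $W\subset Y$, the Leray spectral sequence gives
$$
H^q(f^{-1}(W),\mathcal F)=\Gamma(W,R^qf_*\mathcal F).
$$
\end{say}

\begin{say}[K\"ahler geometry]\label{kah}
We need five standard facts. In (a)--(c), the hermitian metric of the vector
bundle $G$ is smooth.
\begin{itemize}
\item[(a)] (Bochner--Kodaira--Nakano inequality,
\cite[Chapter VII]{dem-book}.) On a K\"ahler manifold, every smooth
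$G$-valued $(n,q)$-form $w$ with compact support satisfies
$$
\lla\sqrt{-1}\Theta(G)\Lambda w,w\rra\leq\|\dbar w\|^2+\|\dbar^*w\|^2 .
$$
If $c_{jk\lambda\mu}$ are the coefficients of $\Theta(G)$ in orthonormal
frames, the integrand on the left is
$\sum_{|S|=q-1}\sum_{j,k,\lambda,\mu}
c_{jk\lambda\mu}w_{jS,\lambda}\overline{w_{kS,\mu}}$.
\item[(b)] (\cite[Chapter VIII, Theorem 3.2]{dem-book}.) If $\omega$ is
complete, then smooth forms with compact support are dense in
$\Dom\dbar\cap\Dom\dbar^*$ for the norm $\|w\|+\|\dbar w\|+\|\dbar^*w\|$.
\item[(c)] If $\omega'$ has eigenvalues $\gamma_1,\dots,\gamma_n>0$ with
respect to $\omega$, then, in an $\omega$-orthonormal eigenbasis, an
$(n,q)$-form $w$ satisfies
$$
|w|^2_{\omega'}dV_{\omega'}
=\sum_{|J|=q}\Bigl(\prod_{j\in J}\gamma_j\Bigr)^{-1}|w_J|^2\,dV_\omega .
$$
Thus enlarging the metric does not increase the norm of $w$.
\item[(d)] (\cite[Chapter VIII, Theorem 5.2]{dem-book},
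\cite[Th\'eor\`eme 1.5]{dem82}.) Let $V$ be a relatively compact open subset
of a K\"ahler manifold $X$, and let $A$ be a closed analytic subset of $X$.
If $V$ has a smooth plurisubharmonic exhaustion function, then
$V\setminus A$ admits a complete K\"ahler metric.
\item[(e)] (\cite[Lemme 6.9]{dem82}.) Let $a$ and $b$ be forms with locally
square integrable coefficients on a complex manifold. If $\dbar a=b$ outside
a nowhere dense closed analytic subset, then $\dbar a=b$ everywhere.
\end{itemize}
\end{say}

\begin{say}[An $L^2$-estimate]
The next proposition is a variant of the H\"ormander--Demailly existence
theorem \cite[Th\'eor\`eme 4.1]{dem82}, and it is proved by the same method.
A twisted estimate with an error term is
\cite[Proposition 3.12]{dem-ext}. What matters for us is that the bound for
the error $r$ does not involve $\beta$.
\end{say}

\begin{prop}\label{est}
Let $(M,\omega)$ be an $n$-dimensional K\"ahler manifold that admits some
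complete K\"ahler metric. Let $G$ be a holomorphic vector bundle on $M$ with
a smooth hermitian metric, and let $\rho$ be a smooth real function such that
\begin{equation}\label{eq-curv}
\sqrt{-1}\Theta(G)\geq_{\Nak}
\xId_G\otimes\sqrt{-1}\partial\rho\wedge\dbar\rho .
\end{equation}
Let $q\geq1$, and let $g$, $\alpha$, $\beta$ be square integrable $G$-valued
forms of types $(n,q)$, $(n,q)$, $(n,q-1)$ with
$$
\dbar g=0,\qquad g=\alpha+\dbar\rho\wedge\beta .
$$
Then $g=\dbar a+r$ for some forms $a$ and $r$ with $\|a\|\leq\|\beta\|$ and
$\|r\|\leq\|\alpha\|$.
\end{prop}

\begin{proof}
Assume first that $\omega$ is complete. Let $\iota$ be the pointwise adjoint
of $\dbar\rho\wedge\cdot\,$. If $\rho_j$ are the coefficients of
$\partial\rho$ in an orthonormal frame, then
$|\iota w|^2=\sum_{S,\lambda}|\sum_j\rho_jw_{jS,\lambda}|^2$ for an
$(n,q)$-form $w$. So \eqref{eq-curv} and \ref{kah}\,(a) give
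\begin{equation}\label{eq-bkn}
\|\iota w\|^2\leq\|\dbar w\|^2+\|\dbar^*w\|^2
\end{equation}
when $w$ is smooth with compact support. By \ref{kah}\,(b) and Fatou's lemma,
\eqref{eq-bkn} holds for all $w\in\Dom\dbar\cap\Dom\dbar^*$.

Let $P$ be the orthogonal projection onto $\Ker\dbar$, and put $r=P\alpha$.
Then $\|r\|\leq\|\alpha\|$ and $g-r=P(g-\alpha)$. Let $w$ be a smooth
$(n,q)$-form with compact support. Since
$w-Pw\in(\Ker\dbar)^\perp\subset(\xIm\dbar)^\perp=\Ker\dbar^*$, we have
$Pw\in\Dom\dbar^*$ and $\dbar^*Pw=\dbar^*w$. Applying \eqref{eq-bkn} to $Pw$,
we get
$$
|\lla g-r,w\rra|=|\lla\dbar\rho\wedge\beta,Pw\rra|
=|\lla\beta,\iota Pw\rra|\leq\|\beta\|\,\|\dbar^*w\| .
$$
The Hahn--Banach and Riesz theorems give a form $a$ with
$\|a\|\leq\|\beta\|$ and $\lla g-r,w\rra=\lla a,\dbar^*w\rra$ for all such
$w$. This means that $\dbar a=g-r$.

In general, take a complete K\"ahler metric $\widehat\omega$, and let
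$\|\cdot\|_j$ be the norm for the complete K\"ahler metric
$\omega+\widehat\omega/j$. By \ref{kah}\,(c), $\|\cdot\|_j$ increases to
$\|\cdot\|$ on forms of type $(n,\bullet)$. Condition \eqref{eq-curv} does
not involve the K\"ahler metric, so the first case gives $g=\dbar a_j+r_j$
with
$$
\|a_j\|_k\leq\|\beta\|,\qquad\|r_j\|_k\leq\|\alpha\|\qquad(j\geq k).
$$
A diagonal subsequence of $(a_j,r_j)$ converges to a pair $(a,r)$, weakly for
each $\|\cdot\|_k$. The equation and the two bounds pass to the limit, and we
conclude by letting $k\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

We keep the notation of Theorem~\ref{res} and of \ref{dol}, and we fix
$y\in U$. Choose a closed embedding $z$ of a neighborhood of $y$ in $U$ into
the ball $\{|z|<2\}\subset\mathbb C^N$ with $z(y)=0$. We put
$$
W=\{|z|<1\}\subset U,\qquad V=f^{-1}(W),\qquad M=V\setminus(Z\cup D).
$$
Then $W$ is Stein and $V\Subset f^{-1}(U)$. The function
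$-\log(1-|z\circ f|^2)$ is a smooth plurisubharmonic exhaustion of $V$, so
$M$ admits a complete K\"ahler metric by \ref{kah}\,(d). The analytic set
$Z\cup D$ is nowhere dense and hence has measure zero.

After multiplying $s$ by a small positive constant, we may assume that
$$
\rho:=|s|^2_{h_L}\leq\min\{1,\varepsilon_0\}\quad\text{on }V.
$$
In particular, $h$ and $he^{-\rho}$ define equivalent norms on $V$.

\begin{say}[Basic calculation]
Conditions (iii) and (iv) enter only through the next lemma. It adapts a
familiar device: the exponential of a negative plurisubharmonic function has
self-bounded gradient (cf.~\cite{mcneal}).
\end{say}

\begin{lem}\label{weight}
The bundle $(G,he^{-\rho})$ satisfies \eqref{eq-curv} on $M$.
\end{lem}

\begin{proof}
Outside $D$ we have $\partial\dbar\log\rho=-\Theta(L)$, that is,
$$
\partial\dbar\rho=\rho^{-1}\partial\rho\wedge\dbar\rho-\rho\,\Theta(L).
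$$
Hence, on $M$,
$$
\sqrt{-1}\Theta_{he^{-\rho}}(G)
=\sqrt{-1}\bigl(\Theta_h(G)-\rho\,\xId_G\otimes\Theta(L)\bigr)
+\rho^{-1}\xId_G\otimes\sqrt{-1}\partial\rho\wedge\dbar\rho .
$$
Since $0<\rho\leq\varepsilon_0$, the first term is at each point a convex
combination of the forms in (iii) and (iv), so it is Nakano semi-positive.
In the second term, $\rho^{-1}\geq1$.
\end{proof}

\begin{say}[Key result]
We now carry out the cut-off described in the introduction.
\end{say}

\begin{prop}\label{key}
Let $q\geq1$, and let $u\in\mathcal A^q(f^{-1}(U))$ be $\dbar$-closed. Suppose
that $u=\dbar v$ outside $D$ for some
$v\in\mathcal A^{q-1}(f^{-1}(U)\setminus D)$. Then $u|_V$ lies in the closure
of $\dbar\mathcal A^{q-1}(V)$ in $\mathcal A^q(V)$.
\end{prop}

\begin{proof}
All norms are taken on $V$ with respect to $\omega$ and $he^{-\rho}$. Let
$\varepsilon>0$. Choose a smooth function $\chi:\mathbb R\to[0,1]$ with
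$\chi(t)=0$ for $t\leq\varepsilon/2$ and $\chi(t)=1$ for $t\geq\varepsilon$.
The forms $\chi(\rho)v$ and $\beta:=-\chi'(\rho)v$ vanish near $D$, so they
extend by zero to elements of $\mathcal A^{q-1}(f^{-1}(U))$. With
$\alpha:=(1-\chi(\rho))u$, we have
$$
g:=u-\dbar(\chi(\rho)v)=\alpha+\dbar\rho\wedge\beta,\qquad\dbar g=0 .
$$
The forms $g$, $\alpha$, $\beta$ are square integrable on $V$ because
$V\Subset f^{-1}(U)$.

By Lemma~\ref{weight} and Proposition~\ref{est}, we can write $g=\dbar a+r$
on $M$ with $\|a\|<\infty$ and $\|r\|\leq\|\alpha\|$. By \ref{kah}\,(e), this
equation holds on all of $V$. Therefore $a\in\mathcal A^{q-1}(V)$ and
$$
\|u-\dbar(\chi(\rho)v+a)\|^2=\|r\|^2\leq\|\alpha\|^2
\leq\int_{V\cap\{\rho<\varepsilon\}}|u|_h^2\,dV_\omega .
$$
The last integral tends to zero with $\varepsilon$, since $D$ has measure
zero. On $\dbar$-closed forms, convergence in $L^2$ implies convergence in
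$\mathcal A^q(V)$.
\end{proof}

\begin{say}[Cohomology groups]
It remains to pass to the limit. In \cite{f2} and \cite{cdm}, this is done
with the separatedness of $H^q(V,\mathcal F)$ in its \v{C}ech topology
(cf.~\cite[Lemma II.1]{prill}), which must then be transferred to $L^2$
forms. For germs, it is enough to combine Krull's intersection theorem with
the classical finite codimension argument (cf.~\cite{serre}).
\end{say}

\begin{lem}\label{closed}
Let $q\geq1$, and let $C\subset\mathcal A^q(V)$ be the Fr\'echet space of
$\dbar$-closed forms. Then the natural map $C\to(R^qf_*\mathcal F)_y$ has
closed kernel.
\end{lem}

\begin{proof}
Put $\mathcal R=R^qf_*\mathcal F$. By \eqref{eq-dol} and \ref{dir},
$\mathcal R$ is coherent and
$C/\dbar\mathcal A^{q-1}(V)=\Gamma(W,\mathcal R)$. Let $\mathfrak m$ be the
ideal sheaf of $y$. For $k\geq1$, let $C_k$ be the kernel of the map from $C$
to the finite-dimensional space
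$\mathcal R_y/\mathfrak m_y^k\mathcal R_y$. Krull's theorem says that
$\bigcap_k\mathfrak m_y^k\mathcal R_y=0$. So the kernel in question is
$\bigcap_kC_k$, and it suffices to show that each $C_k$ is closed.

The monomials $t_1,\dots,t_l$ of degree $k$ in $z$ define a surjection
$\mathcal R^{\oplus l}\to\mathfrak m^k\mathcal R$ on $W$. By Theorem~B,
$\Gamma(W,\mathfrak m^k\mathcal R)=\sum_it_i\Gamma(W,\mathcal R)$. Hence $C_k$
is the image of the continuous linear map of Fr\'echet spaces
$$
T:B=\mathcal A^{q-1}(V)\oplus C^{\oplus l}\to C,\qquad
(a,w_1,\dots,w_l)\mapsto\dbar a+\sum_i(t_i\circ f)w_i .
$$
Let $S$ be a complement of $C_k$ in $C$. It is finite-dimensional, so the
continuous bijection $(B/\Ker T)\oplus S\to C$ is a homeomorphism by the open
mapping theorem. Thus $C_k$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{res}}]
If $q=0$, then $\xi$ is a holomorphic section of $K_X\otimes G$ that vanishes
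on a dense set, so $\xi=0$. Let $q\geq1$. By \eqref{eq-dol}, $\xi$ is
represented by a form $u$ as in Proposition~\ref{key}. Thus $u|_V$ is a limit
in $C$ of exact forms. Exact forms map to zero in $(R^qf_*\mathcal F)_y$, so
$\xi_y=0$ by Lemma~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
A germ at $y$ in the kernel of $\times s$ is represented, over a small
neighborhood $U$ of $y$, by a class $\xi\in H^q(f^{-1}(U),\mathcal F)$ with
$s\xi=0$ in $H^q(f^{-1}(U),\mathcal F\otimes L)$. Outside $D$, the map
$\times s:\mathcal F\to\mathcal F\otimes L$ is an isomorphism. Hence $\xi$
restricts to zero on $f^{-1}(U)\setminus D$, and Theorem~\ref{res} gives
$\xi_y=0$.
\end{proof}

\begin{rem}\label{rem}
The connectedness of $X$ was used only to know that $Z$ and $D$ are nowhere
dense. The surjectivity of $f$ and the irreducibility of $Y$ were not used.
\end{rem}

\section{Corollaries and applications}\label{sec4}

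\begin{proof}[Proof of Corollary {\rm\ref{tf}}]
We argue as in \cite{f2}. A non-zero-divisor of $\mathcal O_{Y,y}$ is
represented on a neighborhood $U$ of $y$ by a function $t$ with nowhere dense
zero set. Since $f$ has rank $\dim Y$ on a dense open subset of $X$, the zero
set of $t\circ f$ is nowhere dense as well. For the trivial bundle $L$ with
its flat metric, (iv) is the same as (iii). By Theorem~\ref{main} and
Remark~\ref{rem}, applied over $U$ with $s=t\circ f$, multiplication by $t$
is injective on $(R^qf_*\mathcal F)_y$. If $q>\dim X-\dim Y$, then $q$ exceeds
the dimension of a general fiber. The coherent sheaf $R^qf_*\mathcal F$ is
then both torsion and torsion-free, so it is zero.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{van}}]
Let $U$ be a member of the given cover. Every germ of $R^qf_*\mathcal F$ at a
point of $U$ comes from a class $\xi\in H^q(f^{-1}(U'),\mathcal F)$ with
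$U'\subset U$ Stein. The graph of $f$ embeds $f^{-1}(U')\setminus D$ as a
closed analytic subset of the Stein space
$(f^{-1}(U)\setminus D)\times U'$. So, for $q>0$, the restriction of $\xi$ to
$f^{-1}(U')\setminus D$ is zero by Theorem~B, and Theorem~\ref{res} applies.
\end{proof}

Finally, we look at a well-known surface in the light of
Corollary~\ref{van}.

\begin{ex}[{cf.~\cite[Example 1.7]{dps}, \cite[Example 5.1]{f2}}]
Let $X$ be the ruled surface over an elliptic curve associated to the
non-split extension of $\mathcal O$ by $\mathcal O$, and let $D$ be the
section with $D^2=0$. Then $D$ is nef and $K_X\sim-2D$, so
$$
H^1(X,K_X\otimes\mathcal O_X(2D))=H^1(X,\mathcal O_X)\simeq\mathbb C .
$$
Serre observed that $X\setminus D$ is biholomorphic to
$\mathbb C^*\times\mathbb C^*$, which is Stein (see
\cite[Chapter VI, \S3]{hartshorne}). If $\mathcal O_X(D)$ had a smooth metric
with semi-positive curvature, Corollary~\ref{van} with $E=\mathcal O_X$,
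$L=\mathcal O_X(D)$, and $F=L^{\otimes2}$ would force this group to vanish.
We recover the fact that no such metric exists. We also see that nefness
cannot replace the curvature conditions in Theorem~\ref{res}.
\end{ex}

\end{document}
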